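\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{assume}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Surj{\mathit{Surj}}
\newcommand\Inj{\mathit{Inj}}
\newcommand\Alg{\operatorname{\mathbf{Alg}}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Pos{\mathbf{Pos}}
\newcommand\id{\operatorname{id}}
\newcommand\cg{\mathcal{G}}
\newcommand\cl{\mathcal{L}}
\newcommand\ct{\mathcal{T}}
\newcommand\cv{\mathcal{V}}


\begin{document}
\title[Birkhoff theorems for discrete theories]
{A direct proof of the Birkhoff theorems for discrete theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosick\'y proved that, over a suitable base, a class of algebras of a
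discrete enriched theory is closed under products, subalgebras and
$\mu$-pure quotients exactly when it is defined by $\mu$-clustered
equations. We obtain this theorem by taking the image of a single
homomorphism $FX\to L\times A$. No reflections, monadicity theorems or strong
epimorphisms are needed. We also prove the characterization of discrete
theories by their monads and the refinement of the theorem for strongly
connected bases.
\end{abstract}
\maketitle

\section{Introduction}
Discrete theories were introduced by Rosick\'y \cite{R} as a common setting
for ordered algebras and for the quantitative algebras of Mardare, Panangaden
and Plotkin \cite{MPP}. He showed that a theory is discrete exactly when its
monad preserves surjections \cite[Theorem 4.5]{R}. From this he derived a
Birkhoff theorem: the classes $\cl$ of algebras closed under products,
subalgebras and $\mu$-pure quotients are those defined by $\mu$-clustered
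equations \cite[Theorem 5.11]{R}. Under additional hypotheses, equations with
$\mu$-generated arities suffice \cite[Theorem 5.15]{R}. We prove these three
results from the definitions, in \ref{discrete}, \ref{birkhoff} and
\ref{birkhoff1}. The main simplification concerns the second one.

The proof in \cite{R} uses the theory of Manes \cite{M} to see that $\cl$ and
its equational hull are monadic, and reflective with strongly epimorphic
reflections. It then shows that the comparison of the two monads is
invertible, by a reduction along pure quotients followed by a pullback
argument. The abstract Birkhoff theorems of Banaschewski and Herrlich
\cite{BH} and of Milius and Urbat \cite{MU} do not give the result
immediately, because their equations are quotients, which still have to be
converted to pairs of terms. A conversion to syntactic equations is carried
out over relational structures in \cite{JMU}. The general theorem of
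Rosick\'y and Tendas \cite{RT} has the hypothesis that strong epimorphisms of
algebras are regular.

We avoid this conversion and return to the argument of Birkhoff \cite{Bi}.
Suppose that $A$ satisfies the equations valid in $\cl$, and let $h:FX\to A$
be a homomorphism from a free algebra. A product of counterexamples gives
$g:FX\to L$ with $L\in\cl$ such that $h$ merges all points merged by $g$.
Over sets, $h$ then factors through the image of $g$. Over posets or metric
spaces this step fails. Our observation is that one can use the image of
$\langle g,h\rangle:FX\to L\times A$ instead. Its first projection is a
monomorphism, so it belongs to $\cl$, and its second projection is the
required homomorphism to $A$.

The other ingredients are known. Treating a subalgebra of a product as the
graph of a map is a standard device of universal algebra. The construction of
images in \ref{image} is classical (see \cite{L,M}). The pure cover in
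\ref{birkhoff} comes from \cite{MU,R}. The use of retractions onto
subcoproducts in \ref{context}--\ref{birkhoff1} is adapted from \cite{R}; see
Kawase \cite{K} for related conditions on the base category.

\section{Background on theories and equations}
Let $\lambda$ be a regular cardinal and $\cv$ a symmetric monoidal closed
category, with unit $I$, which is locally $\lambda$-presentable as a closed
category. In particular, the underlying category $\cv_0$ is locally
$\lambda$-presentable and $I$ is $\lambda$-presentable.

The $\lambda$-\textit{ary $\cv$-theories} are in one-to-one correspondence
with the $\cv$-monads on $\cv$ that preserve $\lambda$-filtered colimits
\cite{BG}. The theory $\ct$ belonging to a monad $(T,\eta,\nu)$ consists of
the free $T$-algebras on $\lambda$-presentable objects, and $\Alg(\ct)$ is
the category of $T$-algebras. The reader may take this description as the
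definition. We fix $\ct$ and $T$, and write $U:\Alg(\ct)\to\cv$ for the
forgetful functor and $F$ for its left adjoint, so that $T=UF$.

All morphisms, limits and colimits will be taken in the underlying ordinary
categories, and subcategories will be full and replete. The functor $U$
creates products, and it preserves and reflects monomorphisms. As in
\cite{R}, a \textit{subalgebra} of $A$ is given by an arbitrary monomorphism
$B\to A$ of algebras.

An \textit{equation} $p=q$ in the \textit{context} $X$ is a parallel pair of
homomorphisms $p,q:FY\to FX$. It \textit{holds} in an algebra $A$ if $hp=hq$
for all homomorphisms $h:FX\to A$, and it holds in a subcategory if it holds
in each of its algebras. For a class $E$ of equations, $\Alg(E)$ is the
subcategory of algebras in which all members of $E$ hold. Two equations, or
classes of equations, are \textit{equivalent} if they hold in the same
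algebras.

\section{Surjections}
A \textit{point} of an object $X$ is a morphism $I\to X$. By a point of an
algebra $A$ we mean a point of $UA$ or, equivalently, a homomorphism
$FI\to A$. A morphism of $\cv_0$ is a \textit{surjection} if it is surjective
on points. A morphism $m$ is an \textit{injection} if, whenever $mu=ve$ with
$e$ a surjection, there is a unique $d$ with $de=u$ and $md=v$. A
homomorphism $f$ is called a surjection or an injection if $Uf$ is one. We
say that $(\Surj,\Inj)$ is a \textit{proper factorization system} if every
morphism of $\cv_0$ is a surjection followed by an injection, all surjections
are epimorphisms and all injections are monomorphisms.

Let $X_0$ be the coproduct of copies of $I$ indexed by the points of $X$.
These points induce a surjection $\delta_X:X_0\to X$. Every morphism
$X_0\to W$ factors through every surjection $V\to W$, since we can lift it on
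each summand.

\begin{lemma}\label{points}
If surjections are epimorphisms, then
\begin{enumerate}
\item a morphism which is one-to-one on points is a monomorphism, and
\item a split monomorphism is an injection.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f$ be one-to-one on points and $fu=fv$, where $u$ and $v$ have
domain $X$. Then $u$ and $v$ agree on points, that is, $u\delta_X=v\delta_X$.
As $\delta_X$ is an epimorphism, $u=v$.

(2) Let $rm=\id$ and $mu=ve$ with $e$ a surjection. Then $d=rv$ satisfies
$de=u$ and $mde=ve$. As $e$ is an epimorphism, $md=v$ and $d$ is unique.
\end{proof}

\section{Discrete theories}

\begin{defi}
The theory $\ct$ is \textit{discrete} if, for each $\lambda$-presentable $X$,
all homomorphisms $FI\to FX$ factor through $F(\delta_X)$. By adjunction,
this says that $T(\delta_X)$ is a surjection for each such $X$.
\end{defi}

This is \cite[Definition 4.2]{R}. There $\cv_0(I,-)$ is assumed to preserve
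$\lambda$-presentable objects, which ensures that $FX_0$ lies in $\ct$. The
proofs below do not use this assumption.

\begin{theo}\label{discrete}
The theory $\ct$ is discrete exactly when $T$ preserves surjections.
\end{theo}
\begin{proof}
If $T$ preserves surjections, then each $T(\delta_X)$ is a surjection.

Let $\ct$ be discrete, $f:V\to W$ a surjection and $a$ a point of $TW$. The
object $W$ is a $\lambda$-filtered colimit of $\lambda$-presentable objects,
and $\cv_0(I,T-)$ preserves this colimit. Hence $a$ factors through $T(u)$
for some $u:X\to W$ with $X$ $\lambda$-presentable. By discreteness, $a$
factors through $T(u\delta_X)$. Since $u\delta_X:X_0\to W$ factors through
$f$, the point $a$ factors through $T(f)$.
\end{proof}

Discreteness enters the Birkhoff theorems only through the existence of
images.

\begin{lemma}\label{image}
Let $\ct$ be discrete and $(\Surj,\Inj)$ a proper factorization system. Then
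every homomorphism $f:A\to C$ factors in $\Alg(\ct)$ as a surjection followed
by a monomorphism.
\end{lemma}
\begin{proof}
Let $a$ and $c$ be the structure morphisms of $A$ and $C$. Write $Uf=me$ with
a surjection $e:UA\to B$ and an injection $m:B\to UC$. We have
$m(ea)=(cT(m))T(e)$, and $T(e)$ is a surjection by \ref{discrete}. So there
is $b:TB\to B$ with
$$
bT(e)=ea\qquad\text{and}\qquad mb=cT(m).
$$
These equalities say that $e$ and $m$ are homomorphisms, provided that
$(B,b)$ is an algebra. This follows by cancelling the monomorphism $m$ in
\begin{gather*}
mb\eta_B=c\eta_{UC}m=m,\\
mbT(b)=cT(c)T^2(m)=c\nu_{UC}T^2(m)=mb\nu_B.\qedhere
\end{gather*}
\end{proof}

\section{Birkhoff subcategories}
Let $\mu$ be a regular cardinal. An object $Z$ is $\mu$-\textit{generated} if
$\cv_0(Z,-)$ preserves colimits of $\mu$-directed diagrams of injections.

\begin{assume}\label{ass}
In this section, $\ct$ is discrete, $(\Surj,\Inj)$ is a proper factorization
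system, and $\cv_0$ is $\Inj$-locally $\mu$-generated. The last condition
means that there is a set $\cg$ of $\mu$-generated objects such that each
object is the colimit of a $\mu$-directed diagram of injections between
members of $\cg$.
\end{assume}

These conditions are among the hypotheses of \cite[Theorem 5.11]{R}. We will
not need the further hypotheses made there, that $\mu\leq\lambda$ and that
the factorization system is $\mu$-convenient.

\begin{defi}
A morphism $f:V\to W$ of $\cv_0$ is $\mu$-\textit{pure} if each morphism from
a $\mu$-generated object to $W$ factors through $f$. An algebra $B$ is a
$\mu$-\textit{pure quotient} of $A$ if there is a homomorphism $f:A\to B$
with $Uf$ $\mu$-pure. A subcategory of $\Alg(\ct)$ is $\mu$-\textit{Birkhoff}
if it is closed under products, subalgebras and $\mu$-pure quotients. An
equation is $\mu$-\textit{clustered} if its context is a coproduct of
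$\mu$-generated objects.
\end{defi}

The following lemma is the main step.

\begin{lemma}\label{graph}
Let $\cl\subseteq\Alg(\ct)$ be closed under products and subalgebras, and let
$X$ be an object. Suppose that all equations $p,q:FI\to FX$ holding in $\cl$
hold in an algebra $A$. Then every homomorphism $h:FX\to A$ factors through
an algebra from $\cl$.
\end{lemma}
\begin{proof}
Consider the set of pairs $(p,q)$ of points of $FX$ with $hp\neq hq$. For
such a pair, the equation $p=q$ fails in $A$, hence in $\cl$. So we can
choose $g_{pq}:FX\to L_{pq}$ with $L_{pq}\in\cl$ and $g_{pq}p\neq g_{pq}q$.
The product $L$ of the algebras $L_{pq}$ lies in $\cl$, and the induced
homomorphism $g:FX\to L$ satisfies
\begin{equation}\tag{$\ast$}
gp=gq\quad\Longrightarrow\quad hp=hq
\end{equation}
for all points $p,q$ of $FX$. Using \ref{image}, factor
$\langle g,h\rangle:FX\to L\times A$ as a surjection $e:FX\to B$ followed by
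a monomorphism $\langle l,k\rangle:B\to L\times A$:
$$
\xymatrix@C=4pc@R=2.5pc{
& FX \ar[dl]_{g} \ar[d]^{e} \ar[dr]^{h} & \\
L & B \ar[l]^{l} \ar[r]_{k} & A
}
$$
Any two points of $B$ have the form $ep$ and $eq$. If $l$ merges them, then
$k$ merges them by $(\ast)$, and so they are equal. By \ref{points}(1), $l$
is a monomorphism. Thus $B\in\cl$, and $h=ke$.
\end{proof}

\begin{theo}\label{birkhoff}
Under \ref{ass}, a subcategory $\cl$ of $\Alg(\ct)$ is $\mu$-Birkhoff if and
only if $\cl=\Alg(E)$ for a class $E$ of $\mu$-clustered equations.
\end{theo}
\begin{proof}
I. Let $E$ consist of $\mu$-clustered equations. Since product projections
are jointly monomorphic and subalgebras are given by monomorphisms, $\Alg(E)$
is closed under products and subalgebras. Consider $f:A\to B$ with
$A\in\Alg(E)$ and $Uf$ $\mu$-pure, an equation $p,q:FY\to FX$ from $E$, and
$h:FX\to B$. The transpose $X\to UB$ of $h$ lifts along $Uf$ on each
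$\mu$-generated summand of $X$, and hence on $X$. So $h=fh'$ for some
$h':FX\to A$, and $h'p=h'q$ gives $hp=hq$.

II. Let $\cl$ be $\mu$-Birkhoff. Let $E$ consist of all equations
$p,q:FI\to FX$ holding in $\cl$ such that $X$ is a coproduct of members of
$\cg$. Then $\cl\subseteq\Alg(E)$. Given $A\in\Alg(E)$, write $UA$ as a
$\mu$-directed colimit of injections between objects $Z_i\in\cg$, and put
$X=\coprod_i Z_i$. The induced morphism $c:X\to UA$ is $\mu$-pure, because a
morphism from a $\mu$-generated object to $UA$ factors through some
$Z_i\to UA$. By \ref{graph}, the transpose $FX\to A$ of $c$ factors through
some $k:B\to A$ with $B\in\cl$. Then $c$ factors through $Uk$. Hence $Uk$ is
$\mu$-pure, and $A\in\cl$.
\end{proof}

\begin{rem}
(1) Nothing changes if quotients are required to be surjections, because a
$\mu$-pure morphism $f:V\to W$ is always one. Indeed, write $f=me$ with $e$ a
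surjection and $m$ an injection, and present $W$ as a colimit of members of
$\cg$. The colimit cocone factors through the monomorphism $m$. So $m$ is a
split epimorphism, and therefore invertible.

(2) The image of $g$ alone would not suffice in \ref{graph}. Take the
identity monad on posets, a two-element antichain $X$, and the two bijections
$g,h$ from $X$ to a two-element chain. Then $(\ast)$ holds, but $h$ does not
factor through the surjection $g$. The image of $\langle g,h\rangle$ is the
antichain.
\end{rem}

The equations in part II form a proper class, as do those in the proof given
in \cite{R}, whereas \cite[Definition 5.4]{R} asks for a set. The next lemma
yields both the reduction to a set and the second Birkhoff theorem. For a
coproduct $X=\coprod_{m\in M}X_m$ and $N\subseteq M$, we put
$X_N=\coprod_{m\in N}X_m$ and write $x_N:X_N\to X$ for the canonical
morphism.

\begin{lemma}\label{context}
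Let $K\subseteq M$ be such that there is a morphism $X\to X_K$, and let
$\kappa$ be a regular cardinal.
\begin{enumerate}
\item The objects $X_N$ with $K\subseteq N\subseteq M$ and
$|N\setminus K|<\kappa$ form a $\kappa$-directed diagram of split
monomorphisms with colimit $X$.
\item For these $N$, an equation $p'=q'$ in the context $X_N$ is equivalent
to $F(x_N)p'=F(x_N)q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $N$ form a $\kappa$-directed cover of $M$, which gives the colimit.
For any $K\subseteq N\subseteq N'\subseteq M$, the morphism $X_N\to X_{N'}$
has a retraction, given on the summands with $m\in N'\setminus N$ by
$X_m\to X\to X_K\to X_N$. The case $N'=M$ shows that $F(x_N)$ is a split
monomorphism. So the homomorphisms $FX_N\to A$ are precisely the composites
$hF(x_N)$ with $h:FX\to A$, which proves (2).
\end{proof}

\begin{propo}\label{set}
In \ref{birkhoff}, the class $E$ can be chosen to be a set.
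\end{propo}
\begin{proof}
Let $p,q:FI\to FX$ be an equation from part II, where
$X=\coprod_{m\in M}X_m$ and $X_m\in\cg$. Let $K$ contain one index for each
member of $\cg$ occurring among the $X_m$. Then there is a morphism
$X\to X_K$, and we apply \ref{context} with $\kappa=\lambda$. As
$\cv_0(I,T-)$ preserves $\lambda$-directed colimits, $p$ and $q$ factor
through a common $F(x_N)$. Hence $p=q$ is equivalent to an equation
$p',q':FI\to FX_N$ with $|N|\leq|\cg|+\lambda$. Up to isomorphism of
contexts, there is only a set of such equations.
\end{proof}

Following \cite{R}, $\cv_0$ is \textit{strongly connected} if each
non-initial object receives a morphism from every object.

\begin{theo}\label{birkhoff1}
In addition to \ref{ass}, suppose that $\cv_0$ is strongly connected and that
$U$ preserves $\mu$-directed colimits of injections. Then a subcategory $\cl$
of $\Alg(\ct)$ is $\mu$-Birkhoff if and only if it is defined by a set of
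equations $p,q:FY\to FX$ in which both $X$ and $Y$ are $\mu$-generated.
\end{theo}
\begin{proof}
Such equations are $\mu$-clustered. By \ref{birkhoff} and \ref{set}, it
remains to replace a $\mu$-clustered equation $p,q:FY\to FX$ by an equivalent
set of them. Present $Y$ as a colimit $y_i:Y_i\to Y$ of members of $\cg$. The
homomorphisms $F(y_i)$ are jointly epimorphic, so $p=q$ is equivalent to the
set of equations $pF(y_i)=qF(y_i)$. We may thus assume that $Y$ is
$\mu$-generated.

Let $X=\coprod_{m\in M}X_m$ with all $X_m$ $\mu$-generated. Let $K$ consist
of the index of one non-initial summand, or let $K=\emptyset$ if all summands
are initial. In both cases there is a morphism $X\to X_K$, and we apply
\ref{context} with $\kappa=\mu$. Since $F$ preserves colimits, $FX$ is a
$\mu$-directed colimit of split monomorphisms between algebras $FX_N$ with
$|N|<\mu$. These are injections by \ref{points}(2), so the colimit is
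preserved by $\cv_0(Y,U-)$. Therefore $p$ and $q$ factor through a common
$F(x_N)$, and $p=q$ is equivalent to an equation $p',q':FY\to FX_N$. Finally,
$X_N$ is $\mu$-generated, because products of fewer than $\mu$ factors
commute with $\mu$-directed colimits in $\Set$.
\end{proof}

\begin{thebibliography}{MPP}

\bibitem[BH]{BH} B. Banaschewski and H. Herrlich, \textit{Subcategories
defined by implications}, Houston J. Math. 2 (1976), 149--171.

\bibitem[Bi]{Bi} G. Birkhoff, \textit{On the structure of abstract algebras},
Proc. Cambridge Philos. Soc. 31 (1935), 433--454.

\bibitem[BG]{BG} J. Bourke and R. Garner, \textit{Monads and theories}, Adv.
Math. 351 (2019), 1024--1071.

\bibitem[JMU]{JMU} J. Jurka, S. Milius and H. Urbat, \textit{Algebraic
reasoning over relational structures}, arXiv:2401.08445.

\bibitem[K]{K} Y. Kawase, \textit{Filtered colimit elimination from
Birkhoff's variety theorem}, arXiv:2309.05304.

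\bibitem[L]{L} F. E. J. Linton, \textit{Coequalizers in categories of
algebras}, Lecture Notes in Math. 80, Springer 1969, 75--90.

\bibitem[M]{M} E. G. Manes, \textit{Algebraic Theories}, Springer 1976.

\bibitem[MPP]{MPP} R. Mardare, P. Panangaden and G. Plotkin, \textit{On the
axiomatizability of quantitative algebras}, Proc. LICS 2017.

\bibitem[MU]{MU} S. Milius and H. Urbat, \textit{Equational axiomatization of
algebras with structure}, Proc. FoSSaCS 2019; arXiv:1812.02016.

\bibitem[R]{R} J. Rosick\'y, \textit{Discrete equational theories}, Math.
Structures Comput. Sci. 34 (2024), 147--160; arXiv:2204.02590. Statement
numbers refer to the version dated December 31, 2023.

\bibitem[RT]{RT} J. Rosick\'y and G. Tendas, \textit{Towards enriched
universal algebra}, arXiv:2310.11972.

\end{thebibliography}
\end{document}
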